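\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\mathbb S_+}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dive}{\operatorname{div}_\gamma}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{\Large Lower semicontinuity of variational integrals\\ in the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize the weakly lower semicontinuous integral functionals of vector-valued maps on an infinite dimensional Wiener space, for integrands which are rotation invariant in all but finitely many directions. Unlike in the Euclidean case, the Legendre--Hadamard condition is sufficient, and for isotropic integrands it reduces to a pointwise differential inequality. We also show that the relaxation of a uniformly elliptic energy violating this inequality, such as the Allen--Cahn energy, is not an integral functional.
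\end{abstract}

\section{Introduction}

Variational problems on the Wiener space have been studied systematically since Fukushima and Hino introduced functions of bounded variation in this setting \cite{FH,AMMP,MNP}. The basic obstacle to the direct method is the lack of a Rellich theorem. The coordinate functions $x_j$ all have the same Dirichlet energy, and they tend to zero weakly but not strongly. An energy bound thus gives only weak compactness, and one needs to know which functionals
\begin{equation}\label{F}
F(u)=\int_X f(u,\nabla u)\,d\gamma
\end{equation}
are weakly lower semicontinuous.

On a Euclidean domain the answer goes back to Morrey \cite{Mo,AF}: the integrand must be quasiconvex in the gradient, and its dependence on $u$ is irrelevant. Quasiconvexity implies the Legendre--Hadamard condition, but for vector-valued maps the converse is false \cite{Sv}, and quasiconvexity admits no local characterization \cite{Kr}.

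In the Wiener space the situation is different. Convex functionals are semicontinuous, and their theory is developed in \cite{CGN}. Goldman and Novaga \cite{GN} found that the relaxation of the perimeter is the nonconvex functional
\[
J_\theta(u)=\int_X\sqrt{\theta(u)^2+|D_\gamma u|^2},\qquad 0\le u\le 1,
\]
where $\theta=\cU$ is the Gaussian isoperimetric function, and that $J_\theta$ fails to be semicontinuous for some other choices of $\theta$. They asked for the hypotheses under which \eqref{F} is weakly lower semicontinuous \cite[Remark 4.7]{GN}. The classification problem is stated again in \cite[Section 7.2]{MNP}.

In this paper we solve this problem for maps $u:X\to\R^k$ and for integrands which are invariant under the rotations of all but finitely many directions. The integrand may also depend on finitely many coordinates of $x$. We prove (Theorem \ref{general}) that $F$ is weakly lower semicontinuous if and only if its second variation is nonnegative in the directions
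\[
a(x_1,\dots,x_n)\,x_{n+1}
\]
at every $u=u(x_1,\dots,x_n)$, for all large $n$. These perturbations play the role of Euclidean plane waves, so the result says that in the Wiener space the Legendre--Hadamard condition is sufficient. The same principle holds for rotation invariant functionals of any order, local or not (Theorem \ref{abstract}).

Our main result concerns isotropic integrands, that is, those which do not depend on the choice of a basis of the Cameron--Martin space $H$. For them the criterion is pointwise (Theorem \ref{main}): $F$ is weakly lower semicontinuous if and only if
\begin{equation}\label{intro}
D^2f(s,P)[(a,R)]^2+D^2f(s,P)[(0,a\otimes e)]^2\ge0
\end{equation}
for all $s$, $a\in\R^k$, $P,R\in H^k$ and all unit vectors $e\in H$ with $Pe=0$. The integrand need only be continuous, with the usual growth bound, provided \eqref{intro} is read in the sense of distributions. For scalar functions and $f=\varphi(u,|\nabla u|)$, writing $r=|\nabla u|$, the condition is
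\begin{equation}\label{MA}
\varphi_r\ge0,\qquad
\begin{pmatrix}\varphi_{ss}+\varphi_r/r&\varphi_{sr}\\ \varphi_{sr}&\varphi_{rr}\end{pmatrix}\ge0 .
\end{equation}
In particular $J_\theta$ is semicontinuous exactly when $\theta\theta''\ge-1$. Condition \eqref{intro} forces full convexity in the gradient, so that, for instance, the area of graphs of codimension at least two is not semicontinuous. Without isotropy there is no local criterion, even for scalar functions (Proposition \ref{nolocal}).

Condition \eqref{MA} is known in another context. Ivanisvili and Volberg \cite{IV} showed that it is sufficient for the inequality $\varphi(\int u,0)\le\int\varphi(u,|\nabla u|)\,d\gamma$, by the semigroup method which Bakry and Ledoux \cite{BL} had used for Bobkov's inequality \cite{Bo}; see also \cite{BM} for its tensorization. Our proof that \eqref{intro} is sufficient is a vector-valued form of their computation. The new point is necessity. It rests on composing test maps with a fine folding of the space, of the kind used in the theory of rigid maps \cite{DMP}, which freezes their values without changing the Gram matrix of their gradient. This explains why the relaxation in \cite{GN} produced Bobkov's functional: every semicontinuous isotropic integrand is one to which the semigroup method applies. As a consequence, each of them yields an inequality on all closed weighted manifolds with Ricci curvature at least one (Corollary \ref{ricci}).

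Finally, we show that the integral form of the relaxed perimeter is exceptional. If a uniformly elliptic integrand violates \eqref{intro}, then its relaxation has no integral representation at all (Theorem \ref{relax}). This applies to the Allen--Cahn functionals whose $\Gamma$-limit is computed in \cite{GN}.

The paper is organized as follows. Section \ref{prel} fixes the notation. Section \ref{secLH} proves the sufficiency of the Legendre--Hadamard condition. Section \ref{seciso} contains the pointwise characterization and its consequences, and Section \ref{secrel} deals with relaxation.

\section{Wiener space and Sobolev maps}\label{prel}

We refer to \cite{Bog} for the standard facts recalled here. Let $(X,\gamma)$ be an infinite dimensional Wiener space, and fix an orthonormal basis $(e_i)$ of its Cameron--Martin space $H$. The corresponding coordinates $x_i$ are independent standard Gaussian variables which generate the measurable sets. We may therefore identify $X$ with $\R^{\mathbb N}$ and $H$ with $\ell^2$. The standard Gaussian measure on $\R^n$ is denoted by $\gamma_n$.

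We regard the elements of $H^k$ as matrices with $k$ rows, with the Hilbert--Schmidt norm, so that $\R^{k\times l}\subset H^k$. The gradient $\nabla u\in H^k$ of a map $u:X\to\R^k$ has columns $\partial_iu$, and $a\otimes e_j$ is the matrix whose only nonzero column is $a$, in position $j$. For a bilinear form $B$ we write $B[v]^2=B[v,v]$.

Let $\cP_n$ be the space of $\R^k$-valued polynomials in $x_1,\dots,x_n$. For an integer $r\ge0$ and $1\le q<\infty$, the Sobolev space $W^{r,q}$ is the completion of $\bigcup_n\cP_n$ for the norm $\sum_{i\le r}\|\nabla^iu\|_{L^q}$. We set $H^1=W^{1,2}$, with $\|u\|_{H^1}^2=\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2$. \emph{Semicontinuity always means sequential lower semicontinuity.}

We denote by $\cO_m$ the group of orthogonal transformations of finitely many of the coordinates $x_i$ with $i>m$. It acts isometrically on $W^{r,q}$ by $u\mapsto u\circ O$. Let $\E_n$ be the conditional expectation given $x_1,\dots,x_n$, let
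\[
T_tu(x)=\int_Xu\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma(y)
\]
be the Ornstein--Uhlenbeck semigroup, with generator $L=\sum_i(\partial_i^2-x_i\partial_i)$, and put $S_{n,t}=T_t\E_n$. These operators are contractions of $W^{r,q}$, and they tend strongly to the identity as $n\to\infty$ and $t\to0$. By hypercontractivity, every polynomial $u$ of degree at most $D$ satisfies
\begin{equation}\label{hyper}
\|u\|_{W^{r,q}}\le C(r,q,k,D)\,\|u\|_{L^2},
\end{equation}
whatever the number of its variables.

\begin{lem}\label{smooth}
Let $S=S_{n,t}$ with $t>0$. If $u_j\wto u$ in $L^1$, then $Su_j\to Su$ and $\nabla Su_j\to\nabla Su$ pointwise. If $u_j\wto u$ in $W^{r,q}$, then $Su_j\to Su$ strongly in $W^{r,q}$.
\end{lem}

\begin{proof}
We have $Su(x)=\int p_t(x,y)\,\E_nu(y)\,d\gamma_n(y)$, where $p_t$ is the Mehler kernel. For fixed $x$, this kernel and its $x$-derivatives are bounded functions of $y$, which gives the first claim.

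If $u_j\wto u$ in $L^q$, the functions $|Su_j|^q$ are equi-integrable. This follows from hypercontractivity if $q>1$, and from the Dunford--Pettis theorem and Jensen's inequality if $q=1$. Hence $Su_j\to Su$ in $L^q$. The same argument applies to the finitely many nonzero derivatives $\partial^\alpha Su_j=e^{-|\alpha|t}S\partial^\alpha u_j$, $|\alpha|\le r$.
\end{proof}

We shall use the Poincar\'e inequality $\|w\|_{L^2}^2\le\|\nabla w\|_{L^2}^2+|\int w\,d\gamma|^2$, the compactness of the embedding of $\E_nH^1$ in $L^2$, and the following estimates.

\begin{lem}\label{slab}
For every $w\in H^1$ and every bounded interval $I$,
\[
\|x_1w\|_{L^2}\le2\|w\|_{H^1},\qquad \int_{\{x_1\in I\}}|w|^2\,d\gamma\le3|I|\,\|w\|_{H^1}^2 .
\]
\end{lem}

\begin{proof}
We may assume that $w$ is a polynomial. Integrating by parts,
\[
\|x_1w\|_{L^2}^2=\|w\|_{L^2}^2+2\int x_1w\cdot\partial_1w\,d\gamma\le\|w\|_{L^2}^2+\tfrac12\|x_1w\|_{L^2}^2+2\|\partial_1w\|_{L^2}^2 ,
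\]
which gives the first bound. Let $\rho$ be the Lebesgue density of the image of $|w|^2\gamma$ under $x_1$. The second bound follows from
\[
\sup\rho\le\int_\R|\rho'|\le\int\big(2|w||\partial_1w|+|x_1||w|^2\big)\,d\gamma\le3\|w\|_{H^1}^2 .\qedhere
\]
\end{proof}

\section{The Legendre--Hadamard condition}\label{secLH}

\begin{defin}
A functional $F:W^{r,q}\to\R$ is \emph{$m$-invariant} if $F(u\circ O)=F(u)$ for all $O\in\cO_m$. Such a functional satisfies the \emph{Legendre--Hadamard condition} if
\begin{equation}\label{LH}
\limsup_{\lambda\to0}\frac{F(u+\lambda x_{n+1}a)-F(u)}{\lambda^2}\ge0\qquad\text{for all }n\ge m\text{ and }u,a\in\cP_n .
\end{equation}
\end{defin}

The numerator is even in $\lambda$, by invariance. For smooth $F$, condition \eqref{LH} is thus the nonnegativity of the second variation in the direction $x_{n+1}a$. We first show that this infinitesimal condition implies a global one.

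\begin{prop}\label{jensen}
Let $F:W^{r,q}\to\R$ be continuous and $m$-invariant. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ satisfies \eqref{LH};
\item[(b)] $F(u)\le F(u+x_{n+1}a)$ for all $n\ge m$ and $u,a\in\cP_n$;
\item[(c)] $F(\E_nu)\le F(u)$ for all $n\ge m$ and $u\in W^{r,q}$.
\end{itemize}
\end{prop}

\begin{proof}
It is clear that (c) implies (b) and that (b) implies (a).

\smallskip\noindent\emph{(a) implies (b).} Let $u_t=u+\sqrt t\,x_{n+1}a$ and $\Phi(t)=F(u_t)$ for $t\ge0$. A rotation in the plane $(x_{n+1},x_{n+2})$ shows that
\[
\Phi(t+\lambda^2)=F(u_t+\lambda x_{n+2}a).
\]
Since $u_t,a\in\cP_{n+1}$, condition \eqref{LH} says that the upper right Dini derivative of $\Phi$ is nonnegative at every $t$. As $\Phi$ is continuous, it is nondecreasing, and $\Phi(0)\le\Phi(1)$.

\smallskip\noindent\emph{(b) implies (c).} By density and iteration, it is enough to treat $u\in\cP_{n+1}$. We use It\^o's approximation of a Wiener chaos by multilinear forms \cite{It}. Write $u=\sum_{d=0}^Da_d\,h_d(x_{n+1})$, where $a_d\in\cP_n$ and $h_d$ are the monic Hermite polynomials, so that $\E_nu=a_0$. Set $z_j=x_{n+j}$ and
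\[
u_N=\sum_{d=0}^Da_d\,h_d\Big(\frac{z_1+\dots+z_N}{\sqrt N}\Big),\qquad
v_N=\sum_{d=0}^Da_d\,\frac{d!}{N^{d/2}}\,\sigma_d(z_1,\dots,z_N),
\]
where $\sigma_d$ is the elementary symmetric polynomial of degree $d$. Then $u_N=u\circ O_N$ for some $O_N\in\cO_m$. In the orthogonal expansion
\[
h_d\Big(\frac{z_1+\dots+z_N}{\sqrt N}\Big)=N^{-d/2}\sum_{|\alpha|=d}\frac{d!}{\alpha!}\prod_{j=1}^Nh_{\alpha_j}(z_j),
\]
the terms with all $\alpha_j\le1$ add up to $d!\,N^{-d/2}\sigma_d$. The squared $L^2$ norm of this sum is $(d!)^2N^{-d}\binom Nd$, which tends to $d!=\|h_d\|_{L^2}^2$. Hence $\|u_N-v_N\|_{L^2}\to0$. By \eqref{hyper} we get $v_N\circ O_N^{-1}\to u$ in $W^{r,q}$, and therefore $F(v_N)\to F(u)$.

On the other hand $v_N$ is affine in each $z_j$, so that
\[
\E_{n+j}v_N=\E_{n+j-1}v_N+z_jb_j\qquad\text{for some }b_j\in\cP_{n+j-1}.
\]
Applying (b) for $j=1,\dots,N$ we find $F(a_0)=F(\E_nv_N)\le F(v_N)$. We conclude by letting $N\to\infty$.
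\end{proof}

\begin{thm}\label{abstract}
A continuous $m$-invariant functional $F:W^{r,q}\to\R$ is weakly lower semicontinuous if and only if it satisfies \eqref{LH} and its restriction to $\E_nW^{r,q}$ is weakly lower semicontinuous for every $n\ge m$. If $m=0$, the last requirement follows from \eqref{LH}.
\end{thm}

\begin{proof}
Let $u,a\in\cP_n$ with $n\ge m$. The maps $x_ja$, $j>n$, are orthogonal and bounded in $L^2$, so by \eqref{hyper} they tend weakly to zero in $W^{r,q}$. Since $F(u+x_ja)$ does not depend on $j>n$, semicontinuity implies (b) of Proposition \ref{jensen}. It obviously passes to the restrictions.

Conversely, assume the two conditions and let $u_j\wto u$. By Proposition \ref{jensen},
\[
F(\E_nu)\le\liminf_jF(\E_nu_j)\le\liminf_jF(u_j),
\]
and we let $n\to\infty$.

Finally, let $m=0$ and assume only \eqref{LH}. We have $S_{n,t}u=\E_n\big((\E_nu)\circ O\big)$, where $O$ rotates each plane $(x_i,x_{n+i})$, $i\le n$, by the angle $\arccos e^{-t}$. Thus $F(S_{n,t}u)\le F(u)$ for all $u$. If $u_j\wto u$, Lemma \ref{smooth} gives
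\[
F(S_{n,t}u)=\lim_jF(S_{n,t}u_j)\le\liminf_jF(u_j),
\]
and we let $n\to\infty$ and $t\to0$.
\end{proof}

For first order integrals the finite dimensional requirement can be dropped for every $m$.

\begin{thm}\label{general}
Let $1\le q<\infty$ and let $f:\R^m\times\R^k\times H^k\to\R$ be a Carath\'eodory function such that
\[
0\le f(x,s,P)\le C(1+|s|^q+|P|^q),\qquad f(x,s,PO)=f(x,s,P)\quad\text{for all }O\in\cO_m .
\]
Then $F(u)=\int_Xf(x_1,\dots,x_m,u,\nabla u)\,d\gamma$ is weakly lower semicontinuous on $W^{1,q}$ if and only if it satisfies \eqref{LH}.
\end{thm}

\begin{proof}
The functional is continuous and $m$-invariant. By Theorem \ref{abstract} we only have to show that \eqref{LH} implies semicontinuity on $\E_nW^{1,q}$, for $n\ge\max(m,1)$.

By the theorem of Acerbi and Fusco \cite{AF}, a Carath\'eodory integrand with the above bounds, which is quasiconvex in $P\in\R^{k\times n}$ for a.e.\ $x$ and every $s$, defines a weakly lower semicontinuous functional on the Euclidean space $W^{1,q}(B;\R^k)$ for each ball $B\subset\R^n$. We can apply this to $f$ times the Gaussian density and, since $f\ge0$, let $B$ increase to $\R^n$. So it suffices to prove quasiconvexity.

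Let $u:\R^n\to\R^k$ be affine, let $\eta\in C_c^\infty(\R^n)$, and let $\zeta:\R^n\to\R^k$ be a $\mathbb Z^n$-periodic trigonometric polynomial with zero mean. Writing $x=(x_1,\dots,x_n)$ and $y=(x_{n+1},\dots,x_{2n})$, we set
\[
U_\eps=u(x)+\eps\,\eta(x)\,\zeta(z_\eps),\qquad z_\eps=\frac x\eps+\frac y{\sqrt\eps}.
\]
As $\eps\to0$, both $U_\eps-u$ and $\nabla U_\eps-\nabla u-\eta\nabla\zeta(z_\eps)$ tend to zero uniformly. Integration in $y$ multiplies each Fourier mode of $\zeta$ by a factor at most $e^{-2\pi^2/\eps}$, so $\E_nU_\eps\to u$ in $W^{1,q}$. Moreover, for fixed $x$ the law of $z_\eps$ modulo $\mathbb Z^n$ tends to the uniform one. Passing to the limit in $F(\E_nU_\eps)\le F(U_\eps)$ by dominated convergence, we get
\[
\int f(x,u,\nabla u)\,d\gamma_n\le\int\!\!\int_{[0,1]^n}f\big(x,u,\nabla u+\eta(x)\nabla\zeta(z)\big)\,dz\,d\gamma_n(x).
\]
Letting $\eta$ tend to the characteristic function of an arbitrary ball, we obtain
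\[
f(x,u(x),\nabla u)\le\int_{[0,1]^n}f\big(x,u(x),\nabla u+\nabla\zeta(z)\big)\,dz\qquad\text{for a.e. }x.
\]
Now let $u$ and $\zeta$ range over countable dense families. Since $f(x,\cdot,\cdot)$ is continuous, $f(x,s,\cdot)$ is quasiconvex for a.e.\ $x$ and all $s$.
\end{proof}

\begin{rem}
If $f$ is $C^2$ in $(s,P)$ with bounded second derivatives, \eqref{LH} reads
\[
\int_X\Big(D^2f(x,u,\nabla u)[(a,\nabla a)]^2+D^2f(x,u,\nabla u)[(0,a\otimes e_{n+1})]^2\Big)\,d\gamma\ge0 .
\]
Semicontinuity is thus decided by a family of linear eigenvalue problems in finite dimensions.
\end{rem}

\begin{rem}
Invariance under rotations cannot be replaced by invariance under permutations and changes of sign. On scalar functions in $H^1$, the functional
\[
F(u)=\int_X\Big(\sum_i\big(\sqrt{1+(\partial_iu)^2}-1\big)-\frac{u^2}2\Big)\,d\gamma
\]
satisfies \eqref{LH} and is semicontinuous on each $\E_nH^1$. However $F(x_j)=\sqrt2-\frac32<F(0)$.
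\end{rem}

\begin{rem}
Theorem \ref{abstract} also covers nonlocal energies. Let $0<\rho<1$ and let $J\in C^2(\R^2)$ have bounded second derivatives. The functional $\iint J\big(u(x),v(\rho x+\sqrt{1-\rho^2}\,y)\big)\,d\gamma(x)\,d\gamma(y)$ is weakly lower semicontinuous in $(u,v)\in L^2$ if and only if
\[
J_{11}a^2+2\rho J_{12}ab+J_{22}b^2\ge0\qquad\text{on }\R^2,\text{ for all }a,b\in\R.
\]
Indeed the second variation in \eqref{LH} is the integral of this form, and one may test with constants. Up to a sign, this is the condition used in \cite{MN,Le} in connection with Borell's noise stability theorem.
\end{rem}

\section{Semicontinuity of isotropic functionals}\label{seciso}

Let $K\subset\R^k$ be a closed convex set with nonempty interior $\Omega$, and let $\Sym$ be the cone of positive semidefinite $k\times k$ matrices. We call $f:K\times H^k\to\R$ \emph{isotropic} if
\[
f(s,P)=g(s,PP^T)\qquad\text{for a continuous function }g=g(s,Q)\text{ on }K\times\Sym .
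\]
Equivalently, $f$ is continuous and invariant under the orthogonal group of $H$. In this section $F$ is given by \eqref{F}, and $W^{1,q}(X;K)$ is the set of maps in $W^{1,q}$ with values in $K$.

\begin{defin}\label{gconv}
An isotropic integrand is \emph{$\gamma$-convex} if, for all $l\ge1$, $s\in\Omega$, $a\in\R^k$ and $P,R\in\R^{k\times l}$, the function
\[
\psi(y,t)=g\big(s+ya,\ (P+yR)(P+yR)^T+t\,aa^T\big)
\]
satisfies $2\partial_t\psi+\partial_y^2\psi\ge0$ in the sense of distributions on the set $\{(y,t):s+ya\in\Omega,\ t>0\}$.
\end{defin}

Where $g$ is of class $C^2$, the left-hand side of \eqref{intro} equals
\[
\cD g(s,P;a,R):=D^2g(s,PP^T)[(a,PR^T+RP^T)]^2+2\big\langle\partial_Qg(s,PP^T),\,RR^T+aa^T\big\rangle ,
\]
and the chain rule gives, in block notation,
\begin{equation}\label{chain}
(2\partial_t\psi+\partial_y^2\psi)(y,t)=\cD g\big(s+ya,\,(P+yR,\sqrt t\,a);\,a,\,(R,0)\big).
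\end{equation}

To regularize $g$, fix a smooth probability density $\omega(\sigma,\Lambda)$ with compact support in the set where $|\sigma|<1$ and $\Lambda$ is positive definite. Let $\Omega_\delta=\{s:\overline B_\delta(s)\subset\Omega\}$ and
\[
g_\delta(s,Q)=\int g(s+\delta\sigma,Q+\delta\Lambda)\,\omega(\sigma,\Lambda)\,d\sigma\,d\Lambda .
\]
The function $g_\delta$ is smooth near $\Omega_\delta\times\Sym$, and $g_\delta\to g$ locally uniformly on $\Omega\times\Sym$. Adding $\delta\Lambda$ to the second argument of $g$ amounts to the substitution
\begin{equation}\label{append}
P\mapsto\big(P,(\delta\Lambda)^{1/2}\big),\qquad R\mapsto(R,0).
\end{equation}

\begin{lem}\label{moll}
An isotropic integrand $f$ is $\gamma$-convex if and only if $\cD g_\delta\ge0$ for all $\delta>0$, all $s\in\Omega_\delta$ and all $P,a,R$. In this case $f(s,\cdot)$ is convex and $\partial_Qg_\delta$ is positive semidefinite.

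If $g$ is of class $C^2$ on the set where $s\in\Omega$ and $Q$ is invertible, then $f$ is $\gamma$-convex if and only if $\cD g\ge0$ whenever $s\in\Omega$ and $PP^T$ is invertible.
\end{lem}

\begin{proof}
By \eqref{append}, the function $\psi$ built from $g_\delta$ is an average of functions $\psi$ built from $g$. If $f$ is $\gamma$-convex, we may therefore apply \eqref{chain} to $g_\delta$ at $y=0$ and let $t\to0$, which gives $\cD g_\delta\ge0$. The converse follows from \eqref{chain} by letting $\delta\to0$.

The choice $a=0$ in Definition \ref{gconv} shows that $f(s,\cdot)$ is convex along lines in $\R^{k\times l}$ for $s\in\Omega$. By continuity it is convex on $H^k$ for all $s\in K$. The choice $a=0$, with $P$ and $R$ supported on disjoint sets of columns, gives $\langle\partial_Qg_\delta,RR^T\rangle\ge0$.

In the last statement, necessity follows again from \eqref{chain}. Sufficiency holds because, by \eqref{append}, $\cD g_\delta$ is an average of values of $\cD g$ at points where $PP^T$ is invertible.
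\end{proof}

We now come to the folding construction. For $x\in\R^l$ and $\eps>0$ we set
\[
Z_\eps(x)=\big(\operatorname{dist}(x_1,2\eps\mathbb Z),\dots,\operatorname{dist}(x_l,2\eps\mathbb Z)\big).
\]
Then $|Z_\eps|\le\eps\sqrt l$, while $\nabla Z_\eps$ is almost everywhere an orthogonal matrix. We also use the bounded odd functions $\chi_N(y)=N\sin(y/N)$. The integrals $\int\chi_N^2\,d\gamma_1$ and $\int(\chi_N')^2\,d\gamma_1$ are at most $1$, and tend to $1$ as $N\to\infty$.

\begin{lem}\label{fold}
Let $f$ be isotropic. Assume that $F(\E_lU)\le F(U)$ for every $l\geq1$ and every bounded Lipschitz map $U:\R^{l+1}\to K$. Then $f$ is $\gamma$-convex.
\end{lem}

\begin{proof}
Fix $s,a,P,R$ as in Definition \ref{gconv}. Let $\chi=\lambda\chi_N$, with $\lambda$ so small that $s+\chi a$ stays in a compact subset of $\Omega$. For small $\eps$ the map
\[
U(x,y)=s+\chi(y)a+\big(P+\chi(y)R\big)Z_\eps(x),\qquad(x,y)\in\R^l\times\R,
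\]
takes values in $K$. Its average in $y$ is $u=s+PZ_\eps$. Since $\nabla Z_\eps$ is orthogonal, almost everywhere we have $\nabla u\nabla u^T=PP^T$ and
\[
\nabla U\nabla U^T=(P+\chi R)(P+\chi R)^T+(\chi')^2\,(a+RZ_\eps)(a+RZ_\eps)^T .
\]
Letting $\eps\to0$ in $F(u)\le F(U)$ we obtain
\begin{equation}\label{mean}
\psi(0,0)\le\int_\R\psi\big(\lambda\chi_N,\lambda^2(\chi_N')^2\big)\,d\gamma_1 .
\end{equation}
By \eqref{append} and averaging, \eqref{mean} also holds for the function $\psi$ built from $g_\delta$, if $s\in\Omega_\delta$ and $\lambda$ is small. This function is smooth near the origin, and expanding in $\lambda$ gives
\[
\partial_y^2\psi(0,0)\int\chi_N^2\,d\gamma_1+2\,\partial_t\psi(0,0)\int(\chi_N')^2\,d\gamma_1\ge0 .
\]
As $N\to\infty$ we get $\cD g_\delta(s,P;a,R)\ge0$, and Lemma \ref{moll} applies.
\end{proof}

The opposite implication uses the semigroup argument of \cite{BL,IV}.

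\begin{lem}\label{flow}
Let $f$ be $\gamma$-convex. Let $v:\R^d\to\Omega$ and $\Pi:\R^d\to\R^{k\times l}$ be smooth and bounded with all their derivatives, and let the range of $v$ be relatively compact in $\Omega$. If $\bar v$ and $\bar\Pi$ denote their means with respect to $\gamma_d$, then
\[
g(\bar v,\bar\Pi\bar\Pi^T)\le\int_{\R^d}g\big(v,\Pi\Pi^T+\nabla v\nabla v^T\big)\,d\gamma_d .
\]
\end{lem}

\begin{proof}
It suffices to prove the inequality for $g_\delta$, with $\delta$ so small that $\Omega_\delta$ contains the closed convex hull of the range of $v$. Set
\[
v_t=T_tv,\qquad\Xi=(T_t\Pi,\nabla v_t),\qquad Q=\Xi\,\Xi^T,\qquad w=g_\delta(v_t,Q).
\]
The operator $L-\partial_t$ annihilates $v_t$ and $T_t\Pi$, and $(L-\partial_t)\nabla v_t=\nabla v_t$. Hence
\[
(L-\partial_t)Q=2\sum_{j=1}^d\big(\partial_j\Xi\,\partial_j\Xi^T+\partial_jv_t\,\partial_jv_t^T\big),
\]
and by the chain rule
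\begin{equation}\label{bochner}
(L-\partial_t)w=\sum_{j=1}^d\cD g_\delta(v_t,\Xi;\partial_jv_t,\partial_j\Xi)\ge0 .
\end{equation}
Thus $\int w\,d\gamma_d$ is nonincreasing in $t$. As $t\to\infty$, $w$ converges boundedly to $g_\delta(\bar v,\bar\Pi\bar\Pi^T)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $1\le q<\infty$ and let $f:K\times H^k\to\R$ be isotropic, with $0\le f(s,P)\le C(1+|s|^q+|P|^q)$. The following are equivalent:
\begin{itemize}
\item[(i)] $F$ is lower semicontinuous on $W^{1,q}(X;K)$ for the weak convergence of $W^{1,q}$;
\item[(ii)] $F$ is lower semicontinuous on $W^{1,q}(X;K)$ for the weak convergence of $L^1$;
\item[(iii)] $F(\E_nu)\le F(u)$ for all $n\ge0$ and all $u\in W^{1,q}(X;K)$;
\item[(iv)] $f$ is $\gamma$-convex.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (iii) implies (iv) by Lemma \ref{fold}.

Assume (i), and let $U$ be as in Lemma \ref{fold}. For $j>l$ the maps $u_j=U(x_1,\dots,x_l,x_j)$ all have energy $F(U)$. The differences $u_j-\E_lU$ are orthogonal in $H^1$, and they are uniformly bounded together with their gradients. Hence $u_j\wto\E_lU$ in $W^{1,q}$ and $F(\E_lU)\le F(U)$. By Lemma \ref{fold}, (iv) holds.

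Assume now (iv). We claim that
\begin{equation}\label{contr}
F(S_{n,t}u)\le F(u)\qquad\text{for all }n\ge0,\ t\ge0\text{ and }u\in W^{1,q}(X;K).
\end{equation}
Let first $u$ be a smooth function of $d>n$ variables, bounded with all its derivatives, and with range relatively compact in $\Omega$. For fixed $x\in\R^n$ and $y=(y',y'')\in\R^n\times\R^{d-n}$, put
\[
\xi=\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y',\,y''\big),\qquad v(y)=u(\xi),\qquad\Pi(y)=\nabla_x[u(\xi)].
\]
Then $\bar v=S_{n,t}u(x)$, $\bar\Pi=\nabla S_{n,t}u(x)$, and $\Pi\Pi^T+\nabla v\nabla v^T=(\nabla u\nabla u^T)(\xi)$. Lemma \ref{flow} gives
\[
f(S_{n,t}u,\nabla S_{n,t}u)\le S_{n,t}\big[f(u,\nabla u)\big],
\]
and \eqref{contr} follows by integration.

Such maps are dense in $W^{1,q}(X;K)$. To see this, fix $s_0\in\Omega$ and $\eta\in C_c^\infty(\R^k;[0,1])$ equal to $1$ near the origin. Given $u\in W^{1,q}(X;K)$, the maps
\[
s_0+(1-1/j)\,\eta(u/j)\,(u-s_0)
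\]
converge to $u$, and each takes values in a compact convex subset of $\Omega$. It remains to apply $S_{d,\tau}$ with $d$ large and $\tau>0$ small. Since $F$ is continuous on $W^{1,q}(X;K)$, the claim is proved.

The case $t=0$ of \eqref{contr} is (iii). To prove (ii), let $u_j,u\in W^{1,q}(X;K)$ with $u_j\wto u$ in $L^1$. For $t>0$, Lemma \ref{smooth}, Fatou's lemma and \eqref{contr} yield
\[
F(S_{n,t}u)\le\liminf_jF(S_{n,t}u_j)\le\liminf_jF(u_j).
\]
We conclude by letting $n\to\infty$ and $t\to0$.
\end{proof}

Let us draw some consequences.

\begin{cor}\label{examples}
Let $f$ be isotropic and satisfy the bounds of Theorem \ref{main}.
\begin{itemize}
\item[(a)] If $F$ is weakly lower semicontinuous, then $f$ is convex in $P$. In particular, for $k\ge2$ the area functional $\int\sqrt{\det(I+\nabla u\nabla u^T)}\,d\gamma$ is not weakly lower semicontinuous.
\item[(b)] Let $k=1$ and $f=\varphi(s,|P|)$, with $\varphi\in C^2(\Omega\times(0,\infty))$. Then $F$ is weakly lower semicontinuous if and only if \eqref{MA} holds.
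\item[(c)] Let $f=\frac12\langle A(s),PP^T\rangle+W(s)$, with $A$ and $W$ of class $C^2$ and $A$ positive definite. Then $F$ is weakly lower semicontinuous if and only if $s\mapsto A(s)^{-1}$ is concave and $A+D^2W\ge0$ on $\Omega$.
\end{itemize}
\end{cor}

\begin{proof}
The first claim in (a) is contained in Lemma \ref{moll}. The area integrand is not convex: on the diagonal matrices with nonzero entries $(4,0)$, $(0,4)$ and $(2,2)$ it equals $\sqrt{17}$, $\sqrt{17}$ and $5$.

For (b), let $r=|P|>0$ and write $R=\rho P/r+R'$ with $R'\perp P$. Then
\[
\cD g=\varphi_{ss}a^2+2\varphi_{sr}a\rho+\varphi_{rr}\rho^2+\frac{\varphi_r}r\big(a^2+|R'|^2\big).
\]

For (c), let $A'$ and $A''$ be the derivatives of $A$ in the direction $a$, and let $P_i,R_i$ be the columns of $P,R$. Then
\[
\cD g=(A+D^2W)[a]^2+\sum_i\Big(\tfrac12A''[P_i]^2+2A'[P_i,R_i]+A[R_i]^2\Big).
\]
By homogeneity in $(P,R)$, the two parts must be nonnegative separately. Minimizing in $R_i$, the sum is always nonnegative if and only if $A''\ge2A'A^{-1}A'$. This is equivalent to $(A^{-1})''\le0$.
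\end{proof}

For $k=1$, the concavity of $1/A$ in (c) is the condition under which Lata\l a and Oleszkiewicz tensorize their entropy inequalities \cite{LO}.

We next settle the example which prompted the question in \cite{GN}. For $\theta\in C([0,1])$ and a measurable function $u:X\to[0,1]$, let
\[
J_\theta(u)=\sup\Big\{\int_X\big(u\,\dive\Phi+\theta(u)\,\xi\big)\,d\gamma\ :\ |\Phi|^2+\xi^2\le1\Big\}.
\]
Here $\xi$ and the finitely many components of $\Phi$ are bounded $C^1$ functions of finitely many variables with bounded gradient, and $\dive\Phi=\sum_i(\partial_i\Phi_i-x_i\Phi_i)$. This is the dual form of $\int\sqrt{\theta(u)^2+|D_\gamma u|^2}$ on $BV_\gamma(X)$, see \cite[Section 4]{GN}. On $W^{1,1}$ it coincides with the functional $F$ associated with $\varphi(s,r)=\sqrt{\theta(s)^2+r^2}$.

\begin{cor}\label{bobkov}
Let $\theta\in C([0,1])$ be positive and of class $C^2$ in $(0,1)$. Then $J_\theta$ is lower semicontinuous for the weak $L^2$ convergence if and only if $\theta\theta''\ge-1$ in $(0,1)$.
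\end{cor}

\begin{proof}
We have $\varphi_r>0$ and $\varphi_{rr}>0$, and the determinant of the matrix in \eqref{MA} is $\theta^2(1+\theta\theta'')/\varphi^4$. Necessity thus follows from Corollary \ref{examples}.

Assume $\theta\theta''\ge-1$, fix $u$, and let $S_j=S_{j,1/j}$. Let $(\Phi,\xi)$ be an admissible pair depending on $x_1,\dots,x_j$, with $\Phi$ valued in $\R^j$. Since $T_t\dive\Phi=\dive(e^{-t}T_t\Phi)$, for $t=1/j$ we have
\[
\int\big(S_ju\,\dive\Phi+S_j[\theta(u)]\,\xi\big)\,d\gamma=\int\big(u\,\dive(e^{-t}T_t\Phi)+\theta(u)\,T_t\xi\big)\,d\gamma\le J_\theta(u).
\]
Therefore $\int\sqrt{S_j[\theta(u)]^2+|\nabla S_ju|^2}\,d\gamma\le J_\theta(u)$. Both $S_j[\theta(u)]$ and $\theta(S_ju)$ tend to $\theta(u)$ in $L^1$, so $\limsup_jF(S_ju)\le J_\theta(u)$. For $t>0$, Lemma \ref{smooth}, Fatou's lemma and \eqref{contr} now give
\[
F(S_{n,t}u)\le\liminf_jF(S_{n,t}S_ju)\le\liminf_jF(S_ju)\le J_\theta(u).
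\]
On the other hand $J_\theta$ is by definition lower semicontinuous for the strong $L^1$ convergence, whence $J_\theta(u)\le\liminf_jF(S_ju)$. It follows that $J_\theta=\sup_{n,\,t>0}F\circ S_{n,t}$. Each $F\circ S_{n,t}$ is weakly lower semicontinuous by Lemma \ref{smooth} and Fatou's lemma, and hence so is $J_\theta$.
\end{proof}

Since $\cU\cU''=-1$, the relaxed perimeter is a borderline case. Its semicontinuity is obtained here without symmetrization.

Because the criterion is pointwise, semicontinuity in the Wiener space has consequences on curved spaces.

\begin{cor}\label{ricci}
Let $f$ satisfy the equivalent conditions of Theorem \ref{main}. Let $\cM$ be a closed connected Riemannian manifold with a smooth probability measure $\mu=e^{-V}\mathrm{vol}$ such that $\Ric_\mu:=\Ric+\nabla^2V\ge1$. Then every smooth map $v:\cM\to K$ satisfies
\[
g\Big(\int_\cM v\,d\mu,\,0\Big)\le\int_\cM g(v,\nabla v\nabla v^T)\,d\mu .
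\]
\end{cor}

\begin{proof}
Contracting $v$ slightly towards a point of $\Omega$, we may assume that it takes values in $\Omega$. We repeat the proof of Lemma \ref{flow} with $\Pi=0$ and $L=\Delta-\nabla V\cdot\nabla$. By Bochner's formula, the right-hand side of \eqref{bochner} acquires the additional term
\[
2\big\langle\partial_Qg_\delta,\ \nabla v_t\,(\Ric_\mu-I)\,\nabla v_t^T\big\rangle ,
\]
which is nonnegative by Lemma \ref{moll}.
\end{proof}

We end this section by showing that a single distinguished direction destroys the locality of the criterion.

\begin{prop}\label{nolocal}
There is a smooth integrand $f:\R\times H\to\R$ whose functional is not weakly lower semicontinuous on $H^1$, although every $s_0\in\R$ has a neighbourhood $I$ such that $f$ agrees on $I\times H$ with an integrand whose functional is weakly lower semicontinuous.
\end{prop}

\begin{proof}
For a smooth function $G$ with $G''$ bounded, let $f_G(s,p)=\frac12|p|^2+G'(s)p_1$. After an integration by parts, its functional is
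\[
F_G(u)=\int\big(\tfrac12|\nabla u|^2+x_1G(u)\big)\,d\gamma .
\]
By Lemma \ref{slab} the second term is Lipschitz for the $L^2$ norm on bounded subsets of $H^1$. Hence $F_G$ is continuous, $1$-invariant, and weakly lower semicontinuous on each $\E_nH^1$. By Theorem \ref{abstract} it is weakly lower semicontinuous if and only if
\begin{equation}\label{schr}
\|a\|_{H^1}^2+\int x_1G''(u)\,a^2\,d\gamma\ge0\qquad\text{for all polynomials }u,a.
\end{equation}
We have $|\int x_1a^2\,d\gamma|=2|\int a\,\partial_1a\,d\gamma|\le\|a\|_{H^1}^2$ and $\int|x_1|a^2\,d\gamma\le2\|a\|_{H^1}^2$. Thus \eqref{schr} holds as soon as $\sup|G''-c|\le(1-|c|)/2$ for some $|c|<1$.

Now take $G(s)=\beta\sin s$ with $0<\beta<1$. Near any $s_0$ it agrees with a function satisfying the last bound, with $c=G''(s_0)$. If \eqref{schr} held for $G$, by density it would hold for $u=\frac\pi2\operatorname{sign}x_1$ and $a=e^{|x_1|}$, that is,
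\[
\int_\R(2-\beta|x_1|)\,e^{2|x_1|}\,d\gamma_1\ge0 .
\]
For $\beta=1$ this integral equals $-2/\sqrt{2\pi}$. So $f=f_G$ has the required properties for $\beta$ close to $1$.
\end{proof}

\section{Relaxation}\label{secrel}

In this section $K=\R^k$. We define $F$ by \eqref{F} on $H^1$ and set $F=+\infty$ on $L^2\setminus H^1$. Its relaxation is
\[
\overline F(u)=\inf\Big\{\liminf_{j\to\infty}F(u_j)\ :\ u_j\wto u\text{ in }L^2\Big\}.
\]
In the Euclidean case, under standard growth conditions, $\overline F$ is the integral of the quasiconvex envelope of $f$ \cite{Da}. One might expect here the integral of a $\gamma$-convex envelope. This never happens for uniformly elliptic integrands which are not already $\gamma$-convex.

\begin{thm}\label{relax}
Let $f\ge0$ be isotropic, with $g$ of class $C^2$ near $\R^k\times\Sym$, and let $f(s_0,0)=0$ for some $s_0$. Assume that $D^2f$ is bounded on $B\times H^k$ for every bounded $B\subset\R^k$, and that for some constants $c,M>0$
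\begin{equation}\label{ell}
D^2f(s,P)[(a,R)]^2\ge c|R|^2-M|a|^2\qquad\text{for all }s,P,a,R.
\end{equation}
If $f$ is not $\gamma$-convex, there is no measurable function $h:X\times\R^k\times H^k\to\R$ such that
\[
\overline F(u)=\int_Xh(x,u,\nabla u)\,d\gamma
\]
for all bounded Lipschitz maps $u$ of finitely many variables.
\end{thm}

\begin{proof}
We call an interval $I$ \emph{short} if $6M|I|\le c$. We show that relaxation does not affect a map which differs from $s_0$ only over one short interval, but lowers the energy when many such maps are glued together.

\smallskip\noindent\emph{Step 1.} Let $u$ be a bounded Lipschitz map of finitely many variables, equal to $s_0$ where $x_1\notin I$, with $I$ short. We claim that $\overline F(u)=F(u)$.

Since $f$ is even in $P$, \eqref{ell} gives $f(s,P)\ge f(s,0)+\frac c2|P|^2\ge\frac c2|P|^2$. Moreover $f$ and $Df$ vanish at $(s_0,0)$. We use these facts where $x_1\notin I$, and Taylor's formula with \eqref{ell} where $x_1\in I$. For every $w\in H^1$ we obtain
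\[
F(u+w)\ge F(u)+\ell(w)+\frac c2\|\nabla w\|_{L^2}^2-\frac M2\int_{\{x_1\in I\}}|w|^2\,d\gamma ,
\]
where $\ell(w)=\int Df(u,\nabla u)[(w,\nabla w)]\,d\gamma$ is a continuous linear form on $H^1$. By Lemma \ref{slab} and the Poincar\'e inequality,
\[
F(u+w)\ge F(u)+\ell(w)-\frac c4\Big|\int w\,d\gamma\Big|^2 .
\]
If $u_j\wto u$ in $L^2$ with bounded energy, then $u_j-u\wto0$ in $H^1$, and the claim follows.

\smallskip\noindent\emph{Step 2.} By Lemma \ref{moll} there are $s,a\in\R^k$ and $P,R\in\R^{k\times l}$ such that $\cD g(s,P;a,R)=-2\kappa<0$. Let $\eta=\eta_1+\dots+\eta_J$, where the $\eta_i:\R\to[0,1]$ are smooth and supported in disjoint short intervals. We can make $\gamma_1(\{\eta\ne1\})$ as small as we wish. For $0<\eps\le1$ we set
\[
u=s_0+\eta(x_1)\big(s-s_0+PZ_\eps\big),\qquad b=a+RZ_\eps,\qquad u_j=u+\lambda\chi_N(x_j)\,b\quad(j>l).
\]
Then $u_j\wto u$, and $F(u_j)$ does not depend on $j$. The first derivative of $F(u_j)$ at $\lambda=0$ vanishes, since $\chi_N$ is odd and $Df(u,\nabla u)[(0,b\otimes e_j)]=0$. Since also $\int\chi_N\chi_N'\,d\gamma_1=0$, the second derivative is the integral of
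\[
D^2f(u,\nabla u)[(b,\nabla b)]^2\int\chi_N^2\,d\gamma_1+D^2f(u,\nabla u)[(0,b\otimes e_j)]^2\int(\chi_N')^2\,d\gamma_1 .
\]
This function is bounded independently of $\eta$, $\eps$ and $N$. Where $\eta(x_1)=1$ we have $\nabla u=P\nabla Z_\eps$ and $\nabla b=R\nabla Z_\eps$ almost everywhere. By isotropy, on this set the function tends uniformly to $-2\kappa$ as $\eps\to0$ and $N\to\infty$. We can thus choose $\eta,\eps,N$ so that its integral is at most $-\kappa$. Taking $\lambda$ small we find
\[
\overline F(u)<F(u).
\]

\smallskip\noindent\emph{Step 3.} Let $u^i=s_0+\eta_i(x_1)(s-s_0+PZ_\eps)$. The maps $u^i-s_0$ have disjoint supports, and their sum is $u-s_0$. If $\overline F$ had an integral representation, then by Step 1 and $\overline F(s_0)=F(s_0)=0$ we would have
\[
\overline F(u)=\overline F(s_0)+\sum_{i=1}^J\big(\overline F(u^i)-\overline F(s_0)\big)=\sum_{i=1}^JF(u^i)=F(u).
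\]
This contradicts Step 2.
\end{proof}

\begin{rem}
Let $W\in C^2(\R)$ be a double-well potential with $W''$ bounded below. The integrand of the Allen--Cahn functional
\[
F_\eps(u)=\int_X\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)\,d\gamma
\]
is $\gamma$-convex if and only if $W''\ge-\eps^2$. For $W(s)=s^2(1-s)^2$ and every $\eps<1$, the relaxation of $F_\eps$ is therefore not an integral functional. By \cite[Theorem 5.3]{GN}, an integral functional, namely a multiple of $J_\cU$, reappears in the limit $\eps\to0$.
\end{rem}

\end{document}
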